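\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{AS}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Short Proofs of Rate Bounds for $(d,\infty)$-RLL Subcodes of Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rameshwar and Kashyap bounded the rates of subcodes of Reed-Muller (RM) codes that obey the $(d,\infty)$-runlength limited (RLL) constraint. This paper gives short, elementary proofs of their theorems, each in a stronger form. For RM codes of rate $R$, averaging one information set over translations shows that linear RLL subcodes have asymptotic rate at most $\frac{R}{d+1}$, under every ordering of the coordinates. Writing codewords as arrays shows that the lexicographic ordering attains this rate for every $d$. The same arrays show that the largest RLL subcode, linear or not, has rate between $R+\kappa_d-1$ and $\kappa_dR$, where $\kappa_d$ is the noiseless capacity of the constraint. The earlier bounds were $R-\frac38$ and $\min(\frac{7R}{8},\kappa_1)$, for $d=1$ only. Lastly, padding parity bits with zeros gives a two-stage coding scheme that is simpler than theirs and has a larger rate.
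\end{abstract}

\begin{IEEEkeywords}
Reed-Muller codes, runlength-limited constraints, information sets, BMS channels
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{R}{ecording} systems often forbid input patterns that the medium reproduces badly \cite{MRS}. A basic example is the $(d,\infty)$-runlength limited (RLL) constraint, under which the positions of any two $1$s must differ by more than $d$. Thus $0100101$ is allowed when $d=1$, but not when $d=2$.

Suppose that words of this kind are to be sent over a binary-input memoryless symmetric (BMS) channel. Reed-Muller (RM) codes achieve the capacity of the unconstrained channel \cite{Kud,RP,AS}. One can therefore transmit only those RM codewords that obey the constraint, and keep the decoder of the full code. The rate of this scheme is the answer to a counting question: how large can a constrained subcode of an RM code be?

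\subsection{Approaches in Earlier Work}

Let $R$ be the rate of the code, and let $\kappa_d$ be the noiseless capacity of the constraint. Patapoutian and Kumar \cite{PK} showed by averaging that \emph{some coset} of any linear code has a constrained subcode of rate at least $R+\kappa_d-1$. Their argument does not say which coset.

The question for the RM code itself was taken up by Rameshwar and Kashyap \cite{RK}, whose theorems are listed in Table~\ref{tab}. Their central result is that the best rate of a \emph{linear} constrained subcode is at most $\frac{R}{d+1}$, with equality when $d+1$ is a power of $2$. For the upper bound, they show that a Hamming ball is an information set, and count the runs of consecutive coordinates in it. A second count handles Gray orderings. To treat almost all orderings, they invoke the theorem that RM codes achieve capacity on the erasure channel.

Their longest proof is that of the bound $\frac{7R}{8}$ for arbitrary subcodes when $d=1$. It combines a description of the constrained codewords, a rank bound from \cite{ASW}, the weight distribution bound of \cite{RS}, and the Berry-Esseen theorem. They leave the case $d\ge2$ open. Later papers compute or estimate the number of constrained codewords at fixed blocklengths \cite{RKsizes,RJK}. We know of no later simplification of the proofs in \cite{RK}.

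\subsection{Contributions of This Paper}

We prove all seven theorems of \cite[Section~III]{RK}, in the stronger forms shown in Table~\ref{tab}. The upper bound for linear subcodes is one double count, which does not depend on the ordering. The other three bounds on subcodes come from viewing a codeword as an array, in which the constraint acts on the rows and the code acts on the columns. No weight distribution, run count, central limit theorem or capacity theorem enters the rate bounds. The theorem of Abbe and Sandon \cite{AS} is used, as in \cite{RK}, only to conclude that the codes can be decoded.

Several ingredients are borrowed, and we reprove each of them. Bounding constrained subcodes through an information set is an idea of \cite[Proposition~V.1]{RK}, whose proof also contains the observation that begins Section~\ref{sec:linub}. Linear codes inside the constraint were studied earlier in \cite{LLG}. The inequality \eqref{eq:semistable} is a known consequence of transitivity: it says that RM codes are semistable in the sense of \cite{Ran}. Transitivity is combined with an information set in a similar way in \cite{RS}. The array is an iterated Plotkin decomposition \cite[Chap.~13]{MS}, and the rate estimate in Lemma~\ref{lem:array} is of a standard kind; see \cite{RP,PKCR} and \cite[Lemma~IV.1]{RK}. Lemma~\ref{lem:bias} is a classical consequence of the MacWilliams identities (compare \cite{Sul}). The two-stage scheme is the reverse concatenation of Bliss \cite{Bliss} and Mansuripur \cite{Man}, also used in \cite{RK}, with the most elementary inner code.

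Section~\ref{sec:prelim} sets up notation and the array, and Section~\ref{sec:main} states the results. Lower bounds are proved in Section~\ref{sec:lb} and upper bounds in Section~\ref{sec:ub}. Section~\ref{sec:two} describes the two-stage scheme, and Section~\ref{sec:conc} concludes.

\section{Notation and Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Fix an integer $d\ge1$. From now on, ``RLL'' means $(d,\infty)$-RLL, and logarithms are to base $2$. Let $S^{(\ell)}$ be the set of binary RLL words of length $\ell$, and put $s_\ell=|S^{(\ell)}|$. The noiseless capacity is
\[
\kappa_d=\lim_{\ell\to\infty}\frac{\log s_\ell}{\ell}.
\]
The limit exists because $s_{\ell+\ell'}\le s_\ell s_{\ell'}$. For example, $\kappa_1=\log\frac{1+\sqrt5}{2}\approx0.694$.

A code $\cC\subseteq\F^N$ has rate $\frac1N\log|\cC|$. If $\cC$ is linear of dimension $K$, an \emph{information set} is a set of $K$ coordinates whose values determine the codeword. Every linear code has one, and each pattern of $K$ bits occurs on it exactly once.

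\subsection{Reed-Muller Codes and BMS Channels}

The code $\RM(m,r)$ consists of the evaluation vectors, over all points of $\F^m$, of the polynomials in $x_1,\dots,x_m$ of degree at most $r$. Its dimension is $\sum_{0\le i\le r}\binom mi$. For $r<0$ it is the zero code. The points are listed in lexicographic order unless we say otherwise.

Throughout, $\cC_m=\RM(m,r_m)$ is an arbitrary sequence of RM codes whose rates tend to some $R\in(0,1)$. We write $N=2^m$ and $K=\dim\cC_m$, so that $K/N\to R$. All limits are taken as $m\to\infty$.

\begin{AS}[{Abbe and Sandon \cite[Theorem~1]{AS}}]
On a BMS channel of capacity $C>R$, the block error probability of $\cC_m$ under block-MAP decoding tends to $0$.
\end{AS}

If ties are broken uniformly at random, the error probability of a linear code on a BMS channel does not depend on the codeword sent. Hence every sequence of subcodes of $\cC_m$ also has vanishing block, and therefore bit, error probability when $R<C$.

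\subsection{Codewords as Arrays}

For $m\ge2$, put
\[
t=\lfloor m^{1/3}\rfloor,\qquad L=2^t,\qquad n=2^{m-t}.
\]
We identify a word of length $N=nL$ with the $n\times L$ array obtained by writing it out row by row. Define two codes of length $n$,
\[
\cD^-=\RM(m-t,r_m-t),\qquad \cD^+=\RM(m-t,r_m),
\]
and call their rates $R^-$ and $R^+$.

\begin{lemma}
\label{lem:array}
\leavevmode
\begin{enumerate}
\item[(a)] Every column of a codeword of $\cC_m$ lies in $\cD^+$.
\item[(b)] Every array whose columns all lie in $\cD^-$ is a codeword of $\cC_m$.
\item[(c)] Both $R^-$ and $R^+$ tend to $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In lexicographic order, the rows are indexed by $u=(x_1,\dots,x_{m-t})$ and the columns by $v=(x_{m-t+1},\dots,x_m)$. Fixing $v$ does not raise the degree of a polynomial, which gives (a). If column $a\in\F^t$ is the evaluation vector of $g_a$, then the array is the evaluation vector of
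\[
\sum_{a\in\F^t}g_a(u)\prod_{j=1}^t(1+v_j+a_j).
\]
This has degree at most $r_m$ when each $g_a$ has degree at most $r_m-t$, which gives (b). Comparing dimensions in (a) and (b) gives $R^-\le K/N\le R^+$. Finally, $\dim\cD^+-\dim\cD^-$ is a sum of at most $t$ coefficients $\binom{m-t}{i}$, each at most $2^{m-t}/\sqrt{m-t}$. So $R^+-R^-\le t/\sqrt{m-t}\to0$.
\end{proof}

\section{Main Results}
\label{sec:main}

\subsection{Rates of Linear Subcodes}

\begin{theorem}
\label{thm:lin}
\leavevmode
\begin{enumerate}
\item[(a)] Under the lexicographic ordering, the codes $\cC_m$ have explicit linear RLL subcodes whose rates tend to $\frac{R}{d+1}$.
\item[(b)] For every $m$ and every ordering of the coordinates, each linear RLL subcode $\cH$ of $\cC_m$ satisfies
\[
\dim\cH\le\frac KN\left\lceil\frac{N}{d+1}\right\rceil .
\]
In particular, its rate is at most $\frac{R}{d+1}+o(1)$, uniformly over orderings.
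\end{enumerate}
\end{theorem}

Put $z=\lceil\log(d+1)\rceil$. Since $d+1\le2^z$, part (a) implies the rate $R2^{-z}$ of \cite[Theorem~III.1]{RK}. Part (b) contains \cite[Theorems~III.3, III.5 and III.6]{RK}. Together, the two parts determine the best linear rate for every $d$.

\subsection{Rates of General Subcodes}

Let $Z_m=|\cC_m\cap S^{(N)}|$ be the size of the largest RLL subcode of $\cC_m$, under the lexicographic ordering.

\begin{theorem}
\label{thm:gen}
For every $d\ge1$,
\[
R+\kappa_d-1\ \le\ \liminf_{m\to\infty}\frac{\log Z_m}{N}\ \le\ \limsup_{m\to\infty}\frac{\log Z_m}{N}\ \le\ \kappa_dR .
\]
\end{theorem}

Since $1-\kappa_1<\frac38$, the lower bound implies \cite[Theorem~III.2]{RK}. It also shows that the RM code itself attains the coset-averaging rate of \cite{PK}. Since $\kappa_1R<\min(\frac{7R}{8},\kappa_1)$, the upper bound implies \cite[Theorem~III.4]{RK}. By Section~\ref{sec:prelim}, the lower bounds of Theorems~\ref{thm:lin} and~\ref{thm:gen} are achievable over an RLL input-constrained BMS channel whenever $R$ is below its unconstrained capacity.

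\subsection{Rate of a Two-Stage Scheme}

\begin{theorem}
\label{thm:two}
There are explicit concatenated RLL codes, with $\cC_m$ in systematic form as the outer code, whose rates tend to
\[
\frac{\kappa_dR}{R+(d+1)(1-R)} .
\]
On a BMS channel of unconstrained capacity $C>R$, their block error probability under block-MAP decoding tends to $0$.
\end{theorem}

The rate in \cite[Theorem~III.7]{RK} can be written as in the last row of Table~\ref{tab}, where $\tau$ is an arbitrary fixed positive integer. As $2^z/R>d+1$, Theorem~\ref{thm:two} gives a larger rate.

\begin{table}[t]
\centering
\caption{Asymptotic rates in \cite{RK} and in this paper, with $z=\lceil\log(d+1)\rceil$.}
\label{tab}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{llll}
\hline
Quantity & Theorem in \cite{RK} & Bound in \cite{RK} & Bound proved here\\
\hline
Linear, lower & III.1 & $R2^{-z}$ & $R/(d+1)$\\
Linear, upper & III.3, III.5, III.6 & $R/(d+1)$; lexicographic, Gray, almost all orderings & $R/(d+1)$; all orderings\\
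General, lower & III.2 & $R-3/8$; $d=1$ & $R+\kappa_d-1$; all $d$\\
General, upper & III.4 & $\min(7R/8,\kappa_1)$; $d=1$ & $\kappa_dR$; all $d$\\
Two-stage & III.7 & $\kappa_dR\big/\big(R+2^z(1-R+2^{-\tau})/R\big)$ & $\kappa_dR\big/\big(R+(d+1)(1-R)\big)$\\
\hline
\end{tabular}
\end{table}

\section{Lower Bounds on Rates of Subcodes}
\label{sec:lb}

Let $m$ be large enough that $L>d$, and let $A$ be the set of words in $S^{(L)}$ that begin with $d$ zeros. Then $|A|=s_{L-d}$, and any concatenation of words of $A$ is RLL. By Lemma~\ref{lem:array}(b),
\begin{equation}
\label{eq:rowscols}
\text{an array with all rows in $A$ and all columns in $\cD^-$ is an RLL codeword of $\cC_m$.}
\end{equation}

\subsection{Construction of Linear Subcodes}

\begin{proof}[Proof of Theorem~\ref{thm:lin}(a)]
Number the columns $1,\dots,L$. Fill the columns whose numbers are multiples of $d+1$ with arbitrary words of $\cD^-$, and fill the others with zeros. Every row then lies in $A$. By \eqref{eq:rowscols}, these arrays form a linear RLL subcode of $\cC_m$. Its rate is $R^-\lfloor L/(d+1)\rfloor/L$, which tends to $\frac{R}{d+1}$.
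\end{proof}

\subsection{Counting General Subcodes}

We shall draw the rows at random from $A$ and reveal the columns one at a time. The following lemma bounds the chance that a column lands in $\cD^-$.

\begin{lemma}
\label{lem:bias}
Let $\cD\subseteq\F^n$ be a linear code. If $X\in\F^n$ has independent entries with $p_i=\Pr[X_i=1]\le\frac12$, then $\Pr[X\in\cD]\ge|\cD|/2^n$.
\end{lemma}

\begin{proof}
The indicator function of $\cD$ is $x\mapsto|\cD^\perp|^{-1}\sum_{y\in\cD^\perp}(-1)^{x\cdot y}$. Taking expectations,
\[
\Pr[X\in\cD]=\frac{1}{|\cD^\perp|}\sum_{y\in\cD^\perp}\ \prod_{i:\,y_i=1}(1-2p_i).
\]
Every term of the sum is nonnegative, the term $y=0$ equals $1$, and $|\cD^\perp|=2^n/|\cD|$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gen}]
Choose the $n$ rows of an array independently and uniformly from $A$, and condition on any possible value of the first $j-1$ columns. The rows remain independent, and each is uniform over the words of $A$ with a given prefix of length $j-1$. Changing a $1$ to a $0$ keeps a word in $A$. So, among the words with that prefix, at most half have a $1$ in position $j$. By Lemma~\ref{lem:bias}, column $j$ lies in $\cD^-$ with conditional probability at least $2^{(R^--1)n}$.

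Multiplying over $j=1,\dots,L$, all columns lie in $\cD^-$ with probability at least $2^{(R^--1)N}$. By \eqref{eq:rowscols}, $Z_m\ge|A|^n\,2^{(R^--1)N}$. Therefore
\[
\frac{\log Z_m}{N}\ \ge\ \frac{\log s_{L-d}}{L}+R^--1\ \longrightarrow\ \kappa_d+R-1 . \qedhere
\]
\end{proof}

\section{Upper Bounds on Rates of Subcodes}
\label{sec:ub}

\subsection{Linear Subcodes Under an Arbitrary Ordering}
\label{sec:linub}

\begin{proof}[Proof of Theorem~\ref{thm:lin}(b)]
Let $T\subseteq\F^m$ be the set of points at which some word of $\cH$ is nonzero. Take distinct $x,y\in T$, and words $f,g\in\cH$ with $f(x)=g(y)=1$. One of $f$, $g$ and $f+g$ equals $1$ at both points. That word is RLL, so the positions of $x$ and $y$ in the given ordering differ by more than $d$. Hence $|T|\le\lceil N/(d+1)\rceil$.

Let $I\subseteq\F^m$ be any information set of $\cC_m$. Translating the variables preserves degree, so $I+a$ is an information set for every $a\in\F^m$. A word of $\cH$ is determined by its values on $I+a$, and it vanishes outside $T$. Thus $\dim\cH\le|T\cap(I+a)|$. Each point lies in exactly $K$ of the $N$ translates, so averaging over $a$ gives
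\begin{equation}
\label{eq:semistable}
\dim\cH\le\frac KN\,|T| .
\end{equation}
The bound on $|T|$ finishes the proof.
\end{proof}

\begin{remark}
Averaging over automorphisms in place of translations, the same proof applies to every binary linear code whose automorphism group is transitive on the coordinates.
\end{remark}

\subsection{General Subcodes Under the Lexicographic Ordering}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gen}]
Let $J$ be any information set of $\cD^+$, so that $|J|=R^+n$. By Lemma~\ref{lem:array}(a), each column of a codeword of $\cC_m$ is determined by its entries in $J$. The whole codeword is therefore determined by the rows indexed by $J$. If the codeword is RLL, each of these rows lies in $S^{(L)}$. Hence $Z_m\le s_L^{|J|}$, and
\[
\frac{\log Z_m}{N}\ \le\ R^+\,\frac{\log s_L}{L}\ \longrightarrow\ R\kappa_d . \qedhere
\]
\end{proof}

\section{A Two-Stage Scheme With Zero Padding}
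\label{sec:two}

In \cite{RK}, the parity bits of a systematic RM codeword are encoded again with shorter RM codes. This is unnecessary, since the outer code already protects them. The inner code need only enforce the constraint.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix an information set of $\cC_m$. Given a message $w\in S^{(K)}$, let $c$ be the codeword that equals $w$ on this set, and let $b_1,\dots,b_{N-K}$ be its other bits. Apply the inner code $b\mapsto0^db$ to these bits, where $0^d$ is a run of $d$ zeros, and transmit
\[
w\ 0^db_1\ 0^db_2\ \cdots\ 0^db_{N-K}.
\]
This word is RLL. The rate of the resulting code is
\[
\frac{\log s_K}{K+(d+1)(N-K)}\ \longrightarrow\ \frac{\kappa_dR}{R+(d+1)(1-R)} .
\]
The receiver discards the outputs at the inserted zeros. As the channel is memoryless, what remains is the channel output for $c$, in a known order. If $R<C$, the block-MAP decoder of $\cC_m$ recovers $c$, and hence $w$, with probability tending to $1$, by the theorem of Abbe and Sandon. The block-MAP decoder of the concatenated code does at least as well.
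\end{proof}

\section{Conclusion}
\label{sec:conc}

The rate bounds of \cite{RK} follow from two features of RM codes: they are invariant under translations, and they lie between two interleavings of shorter RM codes of nearly the same rate. These features give the exact linear rate $\frac{R}{d+1}$. They also place the rate of the largest RLL subcode between $\max(\frac{R}{d+1},R+\kappa_d-1)$ and $\kappa_dR$, and both ends tend to $\kappa_d$ as $R\to1$.

We have not determined that rate for $R<1$. The proof of the bound $R+\kappa_d-1$ is a count, and it would be useful to have an efficient encoder that attains it.

\begin{thebibliography}{99}

\bibitem{MRS} B.~H. Marcus, R.~M. Roth, and P.~H. Siegel, \emph{An Introduction to Coding for Constrained Systems}, lecture notes, 2001.

\bibitem{Kud} S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Reed-Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

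\bibitem{RP} G.~Reeves and H.~D. Pfister, ``Reed-Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.

\bibitem{AS} E.~Abbe and C.~Sandon, ``A proof that Reed-Muller codes achieve Shannon capacity on symmetric channels,'' in \emph{Proc. IEEE FOCS}, 2023; arXiv:2304.02509.

\bibitem{PK} A.~Patapoutian and P.~V. Kumar, ``The $(d,k)$ subcode of a linear block code,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, 1992.

\bibitem{RK} V.~A. Rameshwar and N.~Kashyap, ``Coding schemes based on Reed-Muller codes for $(d,\infty)$-RLL input-constrained channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023; arXiv:2211.05513. Preliminary versions: arXiv:2201.02035 and arXiv:2205.04153.

\bibitem{ASW} E.~Abbe, A.~Shpilka, and A.~Wigderson, ``Reed-Muller codes for random erasures and errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1411.4590.

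\bibitem{RS} A.~Rao and O.~Sprumont, ``A criterion for decoding on the binary symmetric channel,'' \emph{Adv. Math. Commun.}, doi:10.3934/amc.2024007; arXiv:2202.00240.

\bibitem{RKsizes} V.~A. Rameshwar and N.~Kashyap, ``Estimating the sizes of binary error-correcting constrained codes,'' arXiv:2301.05098, 2023.

\bibitem{RJK} V.~A. Rameshwar, S.~Jain, and N.~Kashyap, ``Sampling-based estimates of the sizes of constrained subcodes of Reed-Muller codes,'' arXiv:2309.08907, 2023.

\bibitem{LLG} G.~Lechner, I.~Land, and A.~Grant, ``Linear and non-linear run length limited codes,'' \emph{IEEE Commun. Lett.}, vol.~19, 2015.

\bibitem{Ran} H.~Randriambololona, ``Harder-Narasimhan theory for linear codes (with an appendix on Riemann-Roch theory),'' arXiv:1609.00738, 2016.

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{PKCR} H.~D. Pfister, N.~Kashyap, J.-F. Chamberland, and G.~Reeves, ``Reed-Muller codes achieve the symmetric capacity on finite-state channels,'' arXiv:2604.15295, 2026.

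\bibitem{Sul} D.~D. Sullivan, ``A fundamental inequality between the probabilities of binary subgroups and cosets,'' \emph{IEEE Trans. Inf. Theory}, vol.~13, 1967.

\bibitem{Bliss} W.~G. Bliss, ``Circuitry for performing error correction calculations on baseband encoded data to eliminate error propagation,'' \emph{IBM Tech. Discl. Bull.}, vol.~23, 1981.

\bibitem{Man} M.~Mansuripur, ``Enumerative modulation coding with arbitrary constraints and postmodulation error correction coding for data storage systems,'' in \emph{Proc. SPIE}, vol.~1499, 1991.

\end{thebibliography}

\end{document}
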